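\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The defect of random spherical harmonics]{The defect of random spherical harmonics: variance expansion and the exact rate of normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a function on the sphere is the area where it is positive minus the area where it is negative. For Gaussian spherical harmonics of even degree $l$, its variance is known to be asymptotic to $C/l^2$, and a central limit theorem is known with a logarithmic rate. We expand the variance to all orders and prove an Edgeworth expansion for the distribution function. The first correction to the Gaussian law is an explicit multiple of the Wigner $6j$ symbol with all entries equal to $l$. Consequently the optimal rate of convergence, in both the Kolmogorov and the Wasserstein distance, is $l^{-3/2}$.
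\end{abstract}
\maketitle

\section{Introduction}

The random spherical harmonic of degree $l$ is the centred Gaussian field $f_l$ on the unit sphere $\mathcal S^2$ with covariance
\[
\E[f_l(x)f_l(y)]=P_l(x\cdot y),
\]
where $P_l$ is the Legendre polynomial. Its law is invariant under rotations, and its samples are Laplace eigenfunctions with eigenvalue $l(l+1)$.

\subsection{Background}
These fields are the frequency components of isotropic Gaussian fields on the sphere, such as those used to model the cosmic microwave background. They also serve as a model for chaotic wave functions. A basic statistic of their sign pattern is the \emph{defect}, or signed area \cite{BGS},
\[
\D_l=\operatorname{area}\{f_l>0\}-\operatorname{area}\{f_l<0\}.
\]
It is a symmetric random variable, and it is zero when $l$ is odd. Throughout, $l$ is even and $L=l+\frac12$. Marinucci and Wigman \cite{MW11} proved that
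\begin{equation}\label{eq:MW}
\var(\D_l)=\frac{C+o(1)}{l^2},\qquad
C=32\pi\int_0^\infty\big(\arcsin J_0(\psi)-J_0(\psi)\big)\psi\,d\psi>0 .
\end{equation}

\subsection{Statement of the main result}
Let $\Phi$ be the standard normal distribution function, let $H_3(z)=z^3-3z$, and let
\[
S_l=\begin{Bmatrix}l&l&l\\ l&l&l\end{Bmatrix}
\]
be the Wigner $6j$ symbol \cite{VMK}. The Ponzano--Regge formula, proved by Roberts \cite[Theorem 1]{Rob}, gives
\begin{equation}\label{eq:PR}
S_l=\frac{\cos\big((6l+3)\vartheta+\pi/4\big)+o(1)}{(\sqrt2\,\pi)^{1/2}\,l^{3/2}},\qquad \vartheta=\arccos(-1/3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $l\to\infty$ through even integers.

\emph{(i)} There are constants $C_0=C,C_1,C_2,\dots$ such that, for every $N$,
\[
\var(\D_l)=\sum_{j=0}^{N-1}\frac{C_j}{L^{2j+2}}+O_N(l^{-2N-2}).
\]

\emph{(ii)} There is $\delta>0$ such that, uniformly in $z\in\R$,
\[
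\mathbb P\Big(\frac{L\,\D_l}{\sqrt C}\le z\Big)=\Phi(z)-\frac{512}{9C^2}\,S_l\,H_3(z)\Phi'(z)+O(l^{-3/2-\delta}).
\]
\end{theorem}

By (i), part (ii) holds equally for $\D_l/\sqrt{\var\D_l}$. Let $d_K(l)$ and $d_W(l)$ be the Kolmogorov and Wasserstein distances from this variable to the standard normal law. They are the $L^\infty(\R)$ and $L^1(\R)$ distances between the distribution functions.

\begin{corollary}\label{cor:rate}
We have
\[
d_K(l)=\tfrac{512}{9C^2}\|H_3\Phi'\|_\infty|S_l|+o(l^{-3/2}),\qquad
d_W(l)=\tfrac{512}{9C^2}\|H_3\Phi'\|_1|S_l|+o(l^{-3/2}).
\]
Both distances are $O(l^{-3/2})$, and neither is $o(l^{-3/2})$.
\end{corollary}

\subsection{Previous work}
The central limit theorem for $\D_l$ is due to Marinucci and Wigman \cite{MW14}. Rossi \cite{Ro} extended it, together with \eqref{eq:MW}, to spheres of every dimension, and proved
\[
d_W(l)=O\big((\log l)^{-1/4}\big).
\]
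To our knowledge this is the best earlier rate. It is obtained by truncating the Wiener chaos expansion, whose tail decays slowly because the sign function jumps. Caramellino, Giorgio and Rossi \cite{CGR} obtained rates in total variation for smooth functionals of $f_l$, a class which does not contain the defect. More recently, Grotto \cite{Gr} proved the central limit theorem for the defect of Berry's Euclidean model, and Muirhead and Wigman \cite{MuW} studied the balance of signs on small scales.

For the cubic functional $\int H_3(f_l)$, the sample bispectrum, Marinucci \cite{Ma} expressed corrections to the Gaussian moments through $6j$ symbols. He also studied the effect of normalising by the empirical power spectrum. These computations are the closest precedent for the leading term in (ii). Optimal rates in a single Wiener chaos are given in \cite{NP}, and Edgeworth expansions on sums of chaoses are studied in \cite{Man}.

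\subsection{Overview of the paper}
Section \ref{sec:idea} outlines the argument, and Section \ref{sec:disc} comments on the exponent $3/2$. Part (ii) and Corollary \ref{cor:rate} are proved in Section \ref{sec:proof}. Section \ref{sec:leg} is independent of Section \ref{sec:proof}, apart from notation. It collects the estimates on special functions and ends with the proof of part (i).

\section{On the proof of Theorem \ref{thm:main}}\label{sec:idea}

A cumulant of $\D_l$ is an integral over several points of the sphere. If the points are far apart on the scale $1/l$, the integrand has a convergent expansion in diagrams whose edges carry the factor $P_l$. For nearby points this expansion fails. We therefore gather nearby points into clusters and expand only in the correlations between clusters. We bound the resulting diagrams by writing them as products of operators, a device used for graphs of matrices by Mingo and Speicher \cite{MS}. This gives $l^{1-V/2+\varepsilon}$ for the normalised cumulant of order $V$.

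For $V=4$ more is true. The diagrams of size $l^{-1}$ cancel, because $\D_l$ is unchanged when $f_l$ is multiplied by a positive number. The largest remaining diagram is the tetrahedron, which produces $S_l$.

We pass to the distribution function through the characteristic function. At small frequencies we use the martingale recursion for conditional cumulants of Lacoin, Rhodes and Vargas \cite{LRV} and Friz, Gatheral and Radoi\v ci\'c \cite{FGR}. At large frequencies we apply non-stationary phase along a random direction in the eigenspace, in which the smoothed defect has almost constant derivative.

Part (i) is separate. It rests on the fact that an odd function of $P_l$ has no non-oscillating component away from the poles.

\section{Discussion}\label{sec:disc}

The eigenspace has dimension $2l+1$, so for a symmetric statistic one might expect the rate $l^{-1}$. This is correct for the bispectrum. Its normalised fourth cumulant is $54/(2l+1)+36S_l$, so by \cite{NP} its total variation distance from the normal law has exact order $l^{-1}$. The first of these two terms reflects the fluctuations of $\|f_l\|_2$, which the defect does not see. The defect is thus asymptotically closer to Gaussian than its own third chaos component.

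On the other hand, a sum of $l^2$ independent symmetric contributions, one for each cell of side $1/l$, would have normalised fourth cumulant $O(l^{-2})$. The term $S_l$ is larger, and records the long-range dependence of the field. Since $\vartheta/\pi$ is irrational, its sign changes with $l$ in a quasi-periodic way.

We have not tried to optimise $\delta$. We do not treat the total variation distance or spheres of higher dimension.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Notation and three propositions}
Put $n=2l+1$. Integrals over $\mathcal S^2$ and $SO(3)$ are taken with respect to the invariant probability measures. We write $A\ll B$ for $A=O(B)$, and $A\lesssim B$ if $A\ll_\varepsilon n^\varepsilon B$ for every $\varepsilon>0$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$.

Let $H\cong\R^n$ be the eigenspace, with its irreducible action of $SO(3)$. It contains unit vectors $e_x=e_{-x}$ with $ge_x=e_{gx}$ and $\langle e_x,e_y\rangle=P(x,y):=P_l(x\cdot y)$. We have $f_l(x)=\langle a,e_x\rangle$ with $a$ standard Gaussian in $H$. Let $o$ be the north pole and $Y_m$, $|m|\le l$, the usual complex orthonormal basis, with $Y_0=e_o$. Let $H^K$ be the space of real vectors spanned by the $Y_m$ with $|m|\le K$. The integral operator with kernel $P^r$ acts on harmonics of degree $k$ by the scalar
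\[
\lambda_k^{(r)}=\frac12\int_{-1}^1P_l(u)^rP_k(u)\,du .
\]
These numbers are estimated in Lemma \ref{lem:leg}, which we use freely.

Set
\[
F=n\int\sgn f_l=2\pi^{-1}\cdot\tfrac{n}{8}\,\D_l=\frac{L\D_l}{2\pi}.
\]
Its component in the $q$th Wiener chaos has variance $\frac2\pi n^2\alpha_q\lambda_0^{(q)}$, where $\alpha_q\ll q^{-3/2}$ are the Taylor coefficients of $\arcsin$. This variance is zero for $q=1$ and $O(q^{-5/2})$ in general.

Let $\mathcal N=-\Delta+a\cdot\nabla$ be the number operator. For $n^{-2}\le\tau\le n^{-1/2}$, put $U=e^{-\tau^2\mathcal N}$ and
\[
F_\tau=(2U-U^2)F=n\int\phi_\tau(f_l),\qquad \phi_\tau=(2U-U^2)\sgn .
\]
Here $U\sgn(y)=2\Phi\big(y/\sqrt{e^{2\tau^2}-1}\big)-1$. So $\phi_\tau$ is odd, $|\phi_\tau^{(k)}|\ll_k\tau^{-k}$, and $|\phi_\tau'(y)|\ll\tau^{-1}e^{-y^2/9\tau^2}$. The Gaussian mean of $\phi_\tau'''$ is $-\sqrt{2/\pi}+O(\tau^2)$. Since $F-F_\tau=(1-U)^2F$, summing over the chaoses gives
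\begin{equation}\label{eq:smooth}
\|F-F_\tau\|_2\ll\tau^{3/2},\quad
\|\mathcal N^{-1}(F-F_\tau)\|_2\ll\tau^{7/2},\quad
\|\mathcal NF_\tau\|_2\ll\tau^{-1/2}.
\end{equation}
Write $F_*$ for $F_\tau$ with $\tau=n^{-2}$. Let $\sigma^2$ be its variance and $\kappa$ its fourth cumulant.

\begin{proposition}\label{prop:k4}
For some $\delta>0$ we have $\kappa=\frac{256}{3\pi^4}S_l+O(n^{-3/2-\delta})$.
\end{proposition}

\begin{proposition}\label{prop:small}
For $|t|\le n^{1/14}$,
\[
\big|\E e^{itF_*}-e^{-\sigma^2t^2/2+\kappa t^4/24}\big|\lesssim(t^2+t^6)\,n^{-2}.
\]
\end{proposition}

\begin{proposition}\label{prop:large}
For $n^{1/14}\le|t|\le n^{5/3}$ we have $|\E e^{itF}|\ll n^{-3/2-1/25}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) assuming Propositions \ref{prop:k4}--\ref{prop:large}]
Part (i) and \eqref{eq:smooth} give $\sigma^2=C/4\pi^2+O(n^{-2})$. The function
\[
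G(z)=\Phi(z/\sigma)-\frac{\kappa}{24\sigma^4}(H_3\Phi')(z/\sigma)
\]
has bounded derivative, and its Fourier--Stieltjes transform is $\widehat G(t)=e^{-\sigma^2t^2/2}(1+\kappa t^4/24)$. Esseen's inequality \cite[XVI.3]{Fe} states that
\[
\sup_z|\mathbb P(F\le z)-G(z)|\ll\int_{|t|\le T}|\E e^{itF}-\widehat G(t)|\frac{dt}{|t|}+\frac1T .
\]
Take $T=n^{5/3}$. We have $|\E e^{itF}-\E e^{itF_*}|\ll|t|n^{-3}$ and $\kappa\ll n^{-3/2}$. Hence the range $|t|\le n^{1/14}$ contributes $\lesssim n^{-11/7}$, and the rest contributes $\lesssim n^{-3/2-1/25}$. Finally,
\[
\frac{\kappa}{24\sigma^4}=\frac{512}{9C^2}S_l+O(n^{-3/2-\delta}),
\]
and replacing $\sigma$ by $\sqrt C/2\pi$ changes $G$ by $O(n^{-2})$.
\end{proof}

\subsection{A bound for all cumulants}
Let $X=(f^1,\dots,f^d)$ consist of independent copies of $f_l$, with $d$ fixed. We consider odd functions $\phi:\R^d\to\R$ with $|\nabla\phi(y)|\ll n^4(1+|y|)^3$. Call $\phi$ \emph{regular} if $|\phi(y)|\ll(1+|y|)^3$. Call it \emph{singular} if instead we only know that
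\[
|\phi(y)|\ll(1+|y|)^3\big(1+\tau^{-1}e^{-\langle b,y\rangle^2/9\tau^2}\big)
\]
for some unit vector $b$ and some $\tau\in[n^{-2},1]$.

\begin{proposition}\label{prop:cum}
Fix $V\ge2$ and let $F_i=n\int\phi_i(X(x))dx$ for $1\le i\le V$, each $\phi_i$ being regular or singular. The joint cumulant satisfies $\kappa(F_1,\dots,F_V)\lesssim n^{1-V/2}$ if at most three of the $\phi_i$ are singular. It is $\lesssim n^{2-V/2}$ if four are.
\end{proposition}

Since $\int X=0$, we may and do subtract from each $\phi_i$ its first chaos component, a linear function with bounded coefficients.

A \emph{diagram} is a multigraph $G$ without loops, together with a vector $w_{e,v}\in H$ of norm at most one for each edge $e$ and each endpoint $v$ of $e$. Its value is
\[
I(G)=\int\prod_{e=uv}\langle g_uw_{e,u},g_vw_{e,v}\rangle\prod_v dg_v .
\]
A vertex is \emph{plain} if its degree is odd and at least $3$, and all its vectors equal $e_o$.

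\begin{lemma}\label{lem:red}
Let $\varepsilon>0$, and suppose at most four of the $\phi_i$ are singular. Up to $O(n^{-V})$, the cumulant $\kappa(F_1,\dots,F_V)$ is an integral of $I(G)$ against a signed measure on connected diagrams, with the following properties.
\begin{itemize}
\item The number of edges is bounded, and all vectors lie in $H^{n^\varepsilon}$.
\item The vertices are the parts of a partition of $\{1,\dots,V\}$. We call the size of a part its \emph{mass}. Vertices of mass one are plain.
\item The diagrams belonging to a given partition with $N$ parts have total weight $\ll n^{2N-V+\varepsilon}$. This bound is multiplied by $n^2$ if one part contains four singular functions.
\end{itemize}
\end{lemma}

\begin{proof}
The cumulant equals $n^V\int\mathcal K$, where $\mathcal K(x_1,\dots,x_V)$ is the joint cumulant of the variables $\phi_i(X(x_i))$. Write $x_i=g_io$ and integrate over $g_i\in SO(3)$. In this proof, the distance between $x$ and $y$ is $n$ times the angle between the lines $\R x$ and $\R y$.

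\emph{Step 1: clusters.} Let $\eta>0$ be small, $J=V^2$, and $K_j=n^{\eta^{J+1-j}}$ for $0\le j\le J$. Thus $K_j=K_{j+1}^\eta$ and $K_J=n^\eta$. For each configuration there is a least $j<J$ such that no distance between two of its points lies in $(K_j,K_{j+1}]$. Being at distance at most $K_j$ is then an equivalence relation. It defines a partition $\pi$ of the indices into \emph{clusters}.

Let $\omega_{j,\pi}$ be the indicator of the configurations giving $(j,\pi)$. It is a polynomial in the cutoffs $\mathbf 1\{\operatorname{dist}(x_i,x_{i'})\le K_k\}$, $0\le k\le J$. We may assume that each monomial contains the cutoffs at scale $K_j$ for all pairs lying in a common cluster.

\emph{Step 2: expansion between clusters.} Fix $(j,\pi)$. For a cluster $c$, put $g_c=g_{\min c}$ and $E_c=g_cH^{10K_j}\otimes\R^d$. If $c=\{i\}$, take $E_c=e_{x_i}\otimes\R^d$ instead. By Lemma \ref{lem:wig}(a) and the gradient bound on $\phi_i$, we may replace each $e_{x_i}$, $i\in c$, by its projection to $g_cH^{10K_j}$, at negligible cost. Then $\phi_i(X(x_i))$ is a function of $\xi_c$, the projection to $E_c$ of the underlying Gaussian vector.

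The vector $\xi=(\xi_c)$ has dimension $D\ll K_j$ and covariance $I+R$, where $R$ has zero diagonal blocks. On the support of $\omega_{j,\pi}$, Lemma \ref{lem:wig}(b) gives $D\|R\|\ll K_j^3K_{j+1}^{-1/2}$. Replace $R$ by $zR$, with $z$ complex and $|z|\le K_{j+1}^{1/4}$, so that $D\|zR\|=o(1)$. The Gaussian density is holomorphic in $z$. Its modulus is at most a constant times the Gaussian density with covariance $(1+1/D)I$. Hence $\mathcal K$ is holomorphic and bounded by $n^{O(V)}$ on this disc.

By Cauchy's estimate, its Taylor polynomial of degree $M=\lceil B\log n/\log K_{j+1}\rceil$ approximates it at $z=1$ within $O(n^{-2V})$, for a suitable $B=B(V)$. Note that $M$ is bounded and that $K_j^M\le n^{(B+1)\eta}$.

Differentiating a moment in $z$ applies the operator $\sum_{c<c'}\langle\nabla_c,\nabla_{c'}\rangle$ under the expectation, and at $z=0$ the $\xi_c$ are independent. So the Taylor polynomial is a sum over multigraphs on $\pi$ with at most $M$ edges. Disconnected multigraphs contribute zero. Indeed, give each pair of clusters its own parameter $z_{cc'}$; then $\mathcal K$ vanishes identically when the parameters across a splitting of $\pi$ are zero.

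Expand in orthonormal bases and move the derivatives onto the Gaussian density. We obtain $n^{O_V(\eta)}$ terms, each a bounded multiple of
\begin{equation}\label{eq:term}
\prod_{c\in\pi}\gamma_c\prod_{\text{edges }cc'}\langle g_cw,g_{c'}w'\rangle ,
\end{equation}
with unit vectors $w,w'\in H^{10K_j}$ depending on the edge. Here $\gamma_c$ is a product, over the blocks $c_0$ of some partition of $c$, of the expectation of $\prod_{i\in c_0}\phi_i$ times a product of Hermite polynomials in the coordinates of $\xi_c$. It depends only on the relative positions $g_c^{-1}g_i$, $i\in c$. Truncating the coordinates of $\xi_c$ at $\log n$ shows that
\begin{equation}\label{eq:gamma}
|\gamma_c|\lesssim\E\prod_{i\in c}\big(1+|\phi_i(X^{(i)}(x_i))|\big),
\end{equation}
where the $X^{(i)}$ are copies of $X$, equal within a block and independent otherwise. For $c=\{i\}$ all the vectors at $c$ equal $e_o$. In that case $\gamma_c=0$ unless the degree is odd and at least $3$.

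\emph{Step 3: removing the cutoffs.} Multiply \eqref{eq:term} by one monomial of $\omega_{j,\pi}$. Its cutoffs join the indices into connected \emph{groups}. Each group is a union of clusters and has diameter at most $Vn^\eta$. For a group $v$ and $i\in v$, write $g_i=g_vh_i$ with $g_v=g_{\min v}$.

Fix the $h_i$. The cutoffs, the $\gamma_c$ and the edges inside a group are then constants, and the latter have modulus at most one. Integration over the $g_v$ gives the value of a connected diagram on the groups. By Lemma \ref{lem:wig}(a), its vectors $h_iw$ may be projected to $H^{n^{2\eta}}$ at negligible cost.

It remains to integrate \eqref{eq:gamma} over the positions in a group of mass $m$. These are covered by $n^{2+O_V(\eta)}$ products of $m$ caps, each of radius a small multiple of $1/n$. Up to negligible errors we may assume $|X^{(i)}(x_i)|\le\log n$. The integral of $1+|\phi_i|$ over a cap is then $\lesssim n^{-2}$ for a regular function. For a singular function it is $\lesssim1$, and by Lemma \ref{lem:ball} its $L^3$ norm is $\lesssim n^{-2}$. By H\"older's inequality the group has weight $\ll n^{2-2m+O_V(\eta)}$, with an extra factor $n^2$ if it contains four singular functions. Multiply these bounds together with $n^V$, and take $\eta$ small.
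\end{proof}

\begin{lemma}\label{lem:diag}
If a connected diagram has $N$ vertices, $s$ of which are plain, then $|I(G)|\lesssim n^{1-N-s/2}$.
\end{lemma}

\begin{proof}
By invariance of the Haar measure, $I(G)$ is the product of the values of the blocks of $G$, that is, of its maximal connected subgraphs without a cut vertex. A block consisting of a single edge has value zero, since $\int gw\,dg=0$. Otherwise every vertex has degree at least $2$ in each of its blocks. A plain vertex has odd degree, so it is still plain in at least one of its blocks.

Fix a block with $b$ vertices. Its value is the contraction of the tensors $T_v=\int\bigotimes_e gw_{e,v}\,dg$. Schur orthogonality gives
\[
\int|\langle u,gw\otimes w'(g)\rangle|^2dg\le|u|^2/n
\]
whenever $|w|\le1$ and $|w'(g)|\le1$. Hence $|T_v|\le n^{-1/2}$. By Cauchy--Schwarz, $T_v$ also has norm at most $n^{-1}$ as an operator from any nonempty proper subset of its factors to the remaining ones.

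If $v$ is plain in the block, then $T_v=\int e_x^{\otimes q}dx$ and $|T_v|^2=\lambda_0^{(q)}\lesssim n^{-2}$. As an operator from $r$ factors to $r'=q-r$ factors, its singular values are $(\lambda_k^{(r)}\lambda_k^{(r')})^{1/2}\lesssim n^{-3/2}$. So both bounds improve by $n^{-1/2}$.

The vertices of a block can be ordered so that each one, other than the first and the last, has both an earlier and a later neighbour \cite{LEC}. Contract in this order. We use the Euclidean norms of the first and last tensors and the operator norms of the others. This gives $n^{1-b}$, times $n^{-1/2}$ for each vertex that is plain in the block, up to a factor $n^\varepsilon$. The numbers $b-1$ sum to $N-1$ over the blocks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
Take a partition with $N$ parts, $s$ of them of mass one. By Lemmas \ref{lem:red} and \ref{lem:diag} it contributes at most $n^\varepsilon$ times
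\[
n^{N+1-V-s/2}=n^{1-V/2}\prod_{v:\,m_v\ge2}n^{-(m_v-2)/2},
\]
where $m_v$ is the mass of $v$. A part with four singular functions costs $n^2$, but it has $m_v\ge4$ and so gains $n^{-1}$.
\end{proof}

\begin{corollary}\label{cor:cond}
Let $Y$ be the conditional joint cumulant of $F_1,\dots,F_k$ given some of the fields $f^1,\dots,f^d$. Suppose that $kp\ge2$ and that $s$ of $\phi_1,\dots,\phi_k$ are singular. Then the $p$th cumulant of $Y$ is $\lesssim n^{1-kp/2}$ if $sp\le3$, and $\lesssim n^{2-kp/2}$ if $sp=4$.
\end{corollary}

\begin{proof}
Take $p$ disjoint families of conditionally independent copies of $X$, of sizes $N_1,\dots,N_p$. Let $F_{ij}$ be the sum of $F_i$ over the $j$th family. By the law of total cumulance \cite{Br}, the joint cumulant of the $kp$ variables $F_{ij}$ is a polynomial in $N_1,\dots,N_p$, of degree at most $k$ in each. The coefficient of $N_1\cdots N_p$ is the $p$th cumulant of $Y$. Proposition \ref{prop:cum}, with a larger $d$, bounds this polynomial on $\{0,\dots,k\}^p$, and hence bounds its coefficients.
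\end{proof}

\subsection{The fourth cumulant}
We use the tensors
\[
T(q;r,r')=\iint P(x,y)^q\,e_x^{\otimes r}\otimes e_y^{\otimes r'},\qquad
|T(q;r,r')|^2=\sum_k(2k+1)(\lambda_k^{(q)})^2\lambda_k^{(r)}\lambda_k^{(r')}.
\]
They satisfy
\begin{align}
|T(1;r,r')|&\lesssim n^{-5/2}&&\text{if }r,r'\ge2,\label{eq:T1}\\
|T(q;r,r')|&\lesssim n^{-3}&&\text{if }q\ge2,\ r+r'\ge4,\text{ and }q+r,\ q+r'\text{ are odd}.\label{eq:T2}
\end{align}
In \eqref{eq:T1} only $k=l$ contributes. In \eqref{eq:T2}, only $k=0$ contributes if $\min(r,r')=0$, and only $k=l$ if $\min(r,r')=1$; in both cases Lemma \ref{lem:leg}(b) gives the bound. Otherwise at most two of $q,q,r,r'$ equal $2$. We bound two of the other factors by $n^{-2+\varepsilon}$ each and sum the remaining two by Lemma \ref{lem:leg}(b). The same argument gives $|T(4;2,2)|\lesssim n^{-3}$.

\begin{lemma}\label{lem:three}
Suppose a diagram has three vertices, two of them plain and the third of degree at least $4$. If its vectors lie in $H^K$, $1\le K\le n^{1/5}$, then $|I(G)|\lesssim K^{17}n^{-4}$.
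\end{lemma}

\begin{proof}
Let $q$ edges join the two plain vertices, and let $r$ and $r'$ edges join them to the third. If $q\ge2$, then $I(G)$ is the inner product of $T(q;r,r')$ with the tensor of the third vertex. The latter has norm $\lesssim K^4n^{-1}$ by Lemma \ref{lem:wig}(c), so \eqref{eq:T2} applies.

If $q=0$, then $I(G)$ is a product of two integrals covered by Lemma \ref{lem:wig}(c). If $q=1$, expand $P(x,y)$ in a real basis of vectors of definite $|m|$. Only $|m|\le rK$ contribute, so we get $O(K)$ such products.
\end{proof}

For a diagram on $\{1,2,3,4\}$, a \emph{cut} is the number of edges crossing one of the splittings $12|34$, $13|24$, $14|23$. Let $K_4$ be the plain diagram with one edge between each pair of vertices.

\begin{lemma}\label{lem:four}
There is $\delta>0$ such that $I(G)\ll_G n^{-11/2-\delta}$ for every diagram $G\ne K_4$ with four plain vertices and all cuts at least $4$.
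\end{lemma}

\begin{proof}
Let $m_{ij}$ be the multiplicities of the edges. For any splitting, $I(G)$ is the inner product of two tensors $T$, one for each side, up to a permutation of factors. We go through four cases, each time assuming that the earlier ones do not occur.

\emph{Case 1: two opposite edges both have multiplicity at least $2$.} Then \eqref{eq:T2} gives $|I(G)|\lesssim n^{-6}$.

\emph{Case 2: some multiplicity is zero, say $m_{34}=0$.} After relabelling, $m_{23}\le1$. Integration over $x_3$ gives $\lambda_0^{(m_{13})}$ if $m_{23}=0$, and $\lambda_l^{(m_{13})}P(x_1,x_2)$ if $m_{23}=1$. In both cases the scalar is $\lesssim n^{-2}$. In the remaining diagram the vertices $2$ and $4$ are plain, and the degree of $1$ is the cut $13|24$. Lemma \ref{lem:three} gives $|I(G)|\lesssim n^{-6}$.

\emph{Case 3: some multiplicity is at least $3$, say $q=m_{12}$.} Now $m_{34}=1$, and $r=m_{13}+m_{14}$ and $r'=m_{23}+m_{24}$ are at least $2$. Let $\theta$ be the angle between $x_1$ and $x_2$, and let $R$ be a small power of $n$.

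On the set $n\sin\theta<R$, which has measure $\ll R^2n^{-2}$, merge the vertices $1$ and $2$ as in Step 3 above. By Lemmas \ref{lem:wig}(a) and \ref{lem:three}, this set contributes $\lesssim R^{19}n^{-6}$.

On the complement, $T(q;r,r')$ is replaced by a tensor of squared norm
\[
\sum_k(2k+1)\tilde\lambda_k^2\lambda_k^{(r)}\lambda_k^{(r')},
\]
where $\tilde\lambda_k$ are the eigenvalues of the kernel $P^q\mathbf 1\{n\sin\theta\ge R\}$. By Parseval's identity, $\sum(2k+1)\tilde\lambda_k^2\ll n^{-2}R^{-1}$. So the terms with $\lambda_k^{(r)}\lambda_k^{(r')}\lesssim n^{-4}$ contribute $\lesssim n^{-6}R^{-1}$. Other terms occur only if $r$ or $r'$ is $2$, so that $q$ is odd, and only for $k\le l/2$ or $3l/2\le k\le2l$. For these, $\tilde\lambda_k\ll n^{-2}R^{-1/2}$ by Lemma \ref{lem:leg}(c), and they too contribute $\lesssim n^{-6}R^{-1}$. With \eqref{eq:T1} we obtain
\[
|I(G)|\lesssim R^{19}n^{-6}+R^{-1/2}n^{-11/2}.
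\]
Take $R=n^{1/40}$.

\emph{Case 4: all multiplicities are $1$ or $2$.} The degrees are odd, so each vertex meets zero or two double edges. The double edges therefore form a triangle, say on $2,3,4$, since a $4$-cycle falls under Case 1. Write $P_{ij}=P(x_i,x_j)$ and $Q=\int P_{12}P_{13}P_{14}\,dx_1$. As a function of $x_2$, $Q$ is a harmonic of degree $l$. If $\Pi$ is the projection onto degree $l$ in the variable $x_2$, then
\[
|I(G)|^2\le\|QP_{34}^2\|_2^2\;\|\Pi(P_{23}^2P_{24}^2)\|_2^2 .
\]
The first factor is $n^{-1}$ times the value of $K_4$ with one edge made quadruple. So it is at most $n^{-1}|T(4;2,2)||T(1;2,2)|\lesssim n^{-13/2}$. The second factor equals $n\int P\,W^2$, where $W=\sum_k(2k+1)(\lambda_k^{(2)})^2P_k$. This is $\lesssim n^{-5}$ by Lemma \ref{lem:leg}(d). Hence $|I(G)|\lesssim n^{-23/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:k4}]
Let $\phi$ be $\phi_\tau$, $\tau=n^{-2}$, minus its first chaos component, and put $\phi_i=\phi(f_l(x_i))$. Let
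\[
\mathcal B_{12|34}=\tfrac12\big\langle\E\nabla^2(\phi_1\phi_2),\E\nabla^2(\phi_3\phi_4)\big\rangle
\]
be the inner product of the second chaos components of $\phi_1\phi_2$ and $\phi_3\phi_4$. Then $n^4\int\mathcal B_{12|34}$ is the variance of the second chaos component of $F_*^2$.

The second chaos component of $F^2$ is rotation invariant, so by irreducibility it is a multiple of $|a|^2-n$. But $F$ is a function of $a/|a|$, which is independent of $|a|$. So this component is zero. As $\|F_*^2-F^2\|_2\ll n^{-2}$, we conclude that
\[
\kappa=n^4\int\big(\mathcal K-\mathcal B_{12|34}-\mathcal B_{13|24}-\mathcal B_{14|23}\big)+O(n^{-4}).
\]

We apply the proof of Lemma \ref{lem:red} to this integrand. The terms $\mathcal B$ also have expansions of the form \eqref{eq:term}, in which one-point clusters are plain. Indeed, if $i$ and $i'$ lie in one cluster $c$, then $\E\nabla^2(\phi_i\phi_{i'})$ is a tensor of bounded norm over $E_c$, up to a negligible error. If they do not, we expand it by the Hermite series in powers of the small number $P(x_i,x_{i'})$.

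Suppose that $\pi$ refines the splitting $12|34$. We have
\[
\mathcal K=\operatorname{Cov}(\phi_1\phi_2,\phi_3\phi_4)-\E[\phi_1\phi_3]\E[\phi_2\phi_4]-\E[\phi_1\phi_4]\E[\phi_2\phi_3].
\]
The $q$th chaos contributes to the covariance the terms with exactly $q$ edges across $12|34$, and only even $q\ge2$ occur. Every term of the last two products has at least six such edges. Thus $\mathcal K-\mathcal B_{12|34}$ has only terms with at least four edges across $12|34$. The same holds for $\mathcal B_{13|24}$ and $\mathcal B_{14|23}$. Their terms are plain four-vertex diagrams, which have at least six edges, with only two edges across another splitting; and every edge crosses two of the three splittings.

It follows that after Step 3 every vertex of mass two has degree at least $4$, and every four-vertex diagram has all cuts at least $4$. Diagrams with $N\le3$ vertices have weight $\ll n^{2N-4+\varepsilon}$ and value $\ll n^{2-2N+O(\varepsilon)}$. This is trivial for $N=1$, and follows from Lemma \ref{lem:wig}(c) for $N=2$ and from Lemma \ref{lem:three} for $N=3$. Together they contribute $O(n^{-2+O(\varepsilon)})$.

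Four-vertex diagrams arise only from the constant term of $\omega_{j,\pi}$. This term is $1$ if $j=0$ and all clusters are single points, and $0$ otherwise. So there are boundedly many such diagrams, with bounded coefficients, and the coefficient of $K_4$ is $(\E\phi''')^4=4/\pi^2+O(n^{-4})$. Lemma \ref{lem:four} yields
\[
\kappa=\frac4{\pi^2}n^4I(K_4)+O(n^{-3/2-\delta}).
\]
By Gaunt's formula, $\int e_x^{\otimes3}dx$ is $\pm(\lambda_0^{(3)})^{1/2}$ times the tensor of $3j$ symbols. The tetrahedral contraction of four such tensors is the definition of the $6j$ symbol \cite[Chapter 9]{VMK}. Thus $I(K_4)=(\lambda_0^{(3)})^2S_l$. Finally, $n^2\lambda_0^{(3)}=8/(\pi\sqrt3)+O(1/n)$.
\end{proof}

\subsection{The characteristic function}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $B_u$, $0\le u\le1$, be a standard Brownian motion in $H$. Let $h_k(u,b)$ be the $k$th cumulant of $F_*(b+\sqrt{1-u}\,a)$, where $F_*$ is viewed as a function on $H$. The cumulant generating function solves $(\partial_u+\frac12\Delta)\psi+\frac12|\nabla\psi|^2=0$. Therefore $\Psi=\sum_{k\le5}(it)^kh_k/k!$ satisfies
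\[
(\partial_u+\tfrac12\Delta)\Psi+\tfrac12\nabla\Psi\cdot\nabla\Psi=\mathcal E:=\frac12\sum_{\substack{j,k\le5\\ j+k\ge6}}\frac{(it)^{j+k}}{j!\,k!}\nabla h_j\cdot\nabla h_k .
\]
Also $\Psi(1,b)=itF_*(b)$ and, by symmetry, $\Psi(0,0)=-\sigma^2t^2/2+\kappa t^4/24$.

We evaluate at $(u,B_u)$. In law, $B_u=\sqrt u\,a^1$ and $B_1=\sqrt u\,a^1+\sqrt{1-u}\,a^2$, where $a^1,a^2,a^3$ are independent copies of $a$. The derivative $\langle\nabla F_*(B_1),a^3\rangle$ is the functional associated with the singular function $\phi_\tau'(\sqrt u\,y_1+\sqrt{1-u}\,y_2)\,y_3$.

The variable $\langle\nabla h_k,a^3\rangle$ is centred. It is $k$ times the conditional cumulant, given $a^1$ and $a^3$, of this derivative and $k-1$ copies of $F_*(B_1)$. Corollary \ref{cor:cond} with $p=2$ gives $\E|\nabla h_k|^2\lesssim n^{1-k}$, uniformly in $u$. Hence $\E|\mathcal E|\lesssim t^6n^{-2}$.

The same corollary shows that $\|h_4\|_p\lesssim n^{-1}$ for every fixed $p$. Since $\operatorname{Re}\Psi\le t^4h_4/24$, the event $\operatorname{Re}\Psi\ge1$ has negligible probability, uniformly in $u$.

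Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Apply It\^o's formula to $e^{\Psi}\chi(\operatorname{Re}\Psi)$. Where $\operatorname{Re}\Psi<1$ the drift is $e^\Psi\mathcal E$. Elsewhere it is $O(|\nabla\Psi|^2+|\mathcal E|)$, which is at most $t^2n^{O(1)}$. Taking expectations and integrating in $u$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $c=1/100$ and $\tau=\max(n^{-2},n^{-1/2+c}/|t|)$.

\emph{Step 1: smoothing.} Proposition \ref{prop:cum}, with two and with four singular functions, gives
\[
3\,\E|\nabla F_\tau|^4=\E\langle\nabla F_\tau,a^3\rangle^4\lesssim1,
\]
where $a^3$ is an independent copy of $a$. Put $R=F-F_\tau$. Then
\[
\E[e^{itF_\tau}R]=\E\big[e^{itF_\tau}\big(it\,\mathcal NF_\tau+t^2|\nabla F_\tau|^2\big)\,\mathcal N^{-1}R\big].
\]
Since $e^{itR}=1+itR+O(t^2R^2)$, the bounds \eqref{eq:smooth} give
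\[
|\E e^{itF}-\E e^{itF_\tau}|\ll t^2\tau^3+n^\varepsilon|t|^3\tau^{7/2}\ll n^{-3/2-1/25}.
\]
It now suffices to show that $|\E e^{itF_\tau}|\lesssim n^{-2}$.

\emph{Step 2: a direction.} Write $a=(a^1+a^2)/\sqrt2$ with independent standard Gaussian vectors, let $f^1,f^2$ be the corresponding fields, and set
\[
v=n\int f^1(y)^2e_y\,dy,\qquad \Gamma=\langle\nabla F_\tau(a),v\rangle .
\]
The mean of $\Gamma$ is $\gamma=\frac12(\E\phi_\tau''')\,n^2\lambda_0^{(3)}$, so $|\gamma|\asymp1$. Moreover, $\Gamma$ is the conditional covariance, given $f^1$ and $f^2$, of $n\int\phi_\tau'(f_l)f^3$ and $n\int(f^1)^2f^3$. Corollary \ref{cor:cond} with $p=2$ and $p=4$ gives
\begin{equation}\label{eq:Gamma}
\E(\Gamma/\gamma-1)^4\lesssim n^{-2}.
\end{equation}

The variable $\langle v,e_x\rangle$ lies in the second chaos and has variance $2n\lambda_l^{(2)}\ll1/n$. We use hypercontractivity and Nikolskii's inequality $\|u\|_\infty\ll n^{2/p}\|u\|_p$ for harmonics $u$ of degree $l$. They show that, outside an event of negligible probability,
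\[
\sup_x|\langle v,e_x\rangle|\le n^{-1/2+c/4},\qquad\text{and hence}\qquad 0<|v|\le n^{c/4}.
\]

\emph{Step 3: non-stationary phase.} Condition on such an $a^1$ and on the component of $a^2$ orthogonal to $v$. Then $a=a_0+\zeta v$, where $\zeta$ is a centred Gaussian variable with density $\rho$ and standard deviation $\varsigma\gg n^{-c/4}$. Put $g(\zeta)=F_\tau(a_0+\zeta v)$, so that $g'=\Gamma$, and let $h=n^{c/2}/|t|$. By the choice of $\tau$,
\[
h^k|g^{(k)}|\ll_k n\,(hn^{-1/2+c/4}/\tau)^k\le n^{1-ck/4}.
\]

Take a smooth partition of unity $\sum_j\chi(\zeta/h-j)=1$, with $\chi\ge0$ supported in $[-1,1]$. The windows with $|hj|>\varsigma\log n$ carry negligible probability. Since $h/\varsigma\ll n^{-1/20}$, on each other window we have $\rho\asymp\rho(hj)$ and $h^k|\rho^{(k)}|\ll_k\rho(hj)$.

Let $G_j(y)=g'(hj+hy)/\gamma-1$ for $|y|\le1$. For each sufficiently large fixed $k$ we have $\|G_j^{(k)}\|_\infty\ll n^{3-ck/4}=o(1)$. Recall the interpolation inequality $\|G\|_{C^k}\ll_k\|G\|_{L^4}+\|G^{(k)}\|_\infty$. It provides a constant $c_0>0$ such that $\|G_j\|_{L^4}\le c_0$ implies $|G_j|\le\frac12$ and $\|G_j\|_{C^k}\ll_k1$ for all $k$.

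On such a window the phase $tg(hj+hy)$ has derivative $th\gamma(1+G_j(y))$, and $|th\gamma|\asymp n^{c/2}$. Repeated integration by parts shows that the window contributes $O_A(n^{-A}h\rho(hj))$ to $\int e^{itg}\rho$. The remaining windows contribute
\[
\ll\sum_jh\rho(hj)\|G_j\|_{L^4}^4\ll\int(g'/\gamma-1)^4\rho\,d\zeta .
\]
Average over the conditioning and apply \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The formula for $d_K$ is immediate. By Proposition \ref{prop:cum}, each moment of $F_*$ is bounded. With \eqref{eq:smooth} this gives $\mathbb P(|F|>z)\ll_p z^{-p}+n^{-6}z^{-2}$. So the range $|z|>n^{\delta/2}$ contributes $o(l^{-3/2})$ to $d_W$, and on the complementary range we integrate Theorem \ref{thm:main}(ii).

By Niven's theorem, $\vartheta/\pi$ is irrational. Hence the modulus of the cosine in \eqref{eq:PR} has upper limit $1$ along even $l$.
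\end{proof}

\section{Legendre polynomials and Wigner functions}\label{sec:leg}

For $g\in SO(3)$ with Euler angles $(\alpha,\theta,\beta)$ we have $\langle Y_m,gY_{m'}\rangle=e^{-im\alpha}d_{mm'}(\theta)e^{-im'\beta}$, where $d_{mm'}$ is the Wigner function and $d_{00}(\theta)=P_l(\cos\theta)$. See \cite[Chapter 4]{VMK}.

\begin{lemma}\label{lem:wig}
Let $1\le K\le n^{1/4}$. All vectors below lie in $H^K$ and have norm at most one.

\emph{(a)} If $\min(\theta,\pi-\theta)\le K/n$, then $gw$ is within $O(e^{-K})$ of $H^{10K}$.

\emph{(b)} If $|m|,|m'|\le K$, there is a complex number $c_{mm'}=O(1)$ such that, for $n\sin\theta\ge K^2$,
\[
d_{mm'}(\theta)=\frac{\operatorname{Im}(c_{mm'}e^{iL\theta})}{(n\sin\theta)^{1/2}}+O\Big(\frac{K^2}{(n\sin\theta)^{3/2}}\Big).
\]
Consequently $|\langle w,gw'\rangle|\ll K^2(1+n\sin\theta)^{-1/2}$ for all $g$.

\emph{(c)} If $q\ge3$, then $\int\prod_{i=1}^q\langle w_i,gw_i'\rangle\,dg\ll K^8n^{-2}\log n$.
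\end{lemma}

\begin{proof}
(a) Rotations preserving the polar axis preserve each $H^K$. Up to these, $g=\exp(\theta'J)$ with $|\theta'|\le K/n$, where $J$ has norm $l$ and changes $m$ by at most one. The terms of order at most $9K$ in the exponential series stay in $H^{10K}$. The others have total norm at most $\sum_{k>9K}K^k/k!\ll e^{-K}$.

(b) The function $u=\sqrt{\sin\theta}\,d_{mm'}$ satisfies $\int_0^\pi u^2=2/n$ and
\[
u''+L^2u=Qu,\qquad Q=\frac{m^2+m'^2-2mm'\cos\theta-1/4}{\sin^2\theta}.
\]
Put $Z=e^{-iL\theta}(u'/L+iu)$. Then $u=\operatorname{Im}(e^{iL\theta}Z)$ and $|Z'|\le|Q||Z|/L$. Gronwall's inequality gives $Z(\theta)=Z(\pi/2)\big(1+O(K^2/(n\sin\theta))\big)$ for $n\sin\theta\ge K^2$. The normalisation of $u$ forces $Z(\pi/2)\ll n^{-1/2}$. For the last assertion, use also $|d_{mm'}|\le1$ and expand $w,w'$ in the basis.

(c) For $q\ge4$, bound four factors by (b) and the others by one. For $q=3$, expanding in the basis costs $K^3$, and it remains to bound $\int_0^\pi d\,d'd''\sin\theta\,d\theta$ for three Wigner functions. The range $n\sin\theta<K^2$ and the error terms in (b) give $O(K^4n^{-2})$. The main term has amplitude $n^{-3/2}(\sin\theta)^{-1/2}$ and frequencies $\pm L,\pm3L$. One integration by parts bounds it by $O(n^{-2})$.
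\end{proof}

\begin{lemma}\label{lem:leg}
\emph{(a)} We have $|P_l(\cos\theta)|\ll(1+n\sin\theta)^{-1/2}$ and $\int P^4\lesssim n^{-2}$. Also $\int|P|^q\ll n^{-2}/q$, uniformly in $q\ge5$.

\emph{(b)} For $r\ge1$ we have $0\le\lambda_k^{(r)}\le1/n$. Further:
\begin{itemize}
\item $\lambda_k^{(1)}=0$ unless $k=l$, and $\lambda_k^{(2)}=0$ for $k>2l$;
\item $\lambda_k^{(2)}\ll n^{-2}$ for $l/2\le k\le3l/2$;
\item $\lambda_k^{(r)}\lesssim n^{-2}$ for $r\ge3$ and all $k$;
\item $\sum_k(2k+1)\lambda_k^{(r)}\lambda_k^{(r')}\lesssim n^{-2}$ for $r,r'\ge2$;
\item $n^2\lambda_0^{(3)}=8/(\pi\sqrt3)+O(1/n)$.
\end{itemize}

\emph{(c)} If $r\ge3$ is odd, $1\le R\le n$, and $k\le l/2$ or $3l/2\le k\le2l$, then
\[
\int_{n\sin\theta\ge R}P_l(\cos\theta)^rP_k(\cos\theta)\sin\theta\,d\theta\ll n^{-2}R^{-1/2}.
\]

\emph{(d)} If $W=\sum_k(2k+1)(\lambda_k^{(2)})^2P_k$, then $\int P\,W^2\lesssim n^{-6}$.
\end{lemma}

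\begin{proof}
(a) The first two bounds follow from Lemma \ref{lem:wig}(b). Hilb's formula \cite[Theorem 8.21.6]{Sz} and the first bound give $|P_l(\cos\theta)|\le1-c\min(1,n^2\sin^2\theta)$ for some $c>0$. Use this directly where $n\sin\theta\le1$. Elsewhere use $|P|^q\le(1-c)^{q-5}|P|^5$.

(c) For $r\ge5$, take absolute values. For $r=3$, Lemma \ref{lem:wig}(b) writes $P_l^3$, up to $O((n\sin\theta)^{-5/2})$, as a bounded combination of the functions $u_j=(n\sin\theta)^{-3/2}e^{ijL\theta}$, $j=\pm1,\pm3$. These satisfy
\[
(\Delta_{\mathcal S^2}+j^2L^2)u_j=O\big(n^2(n\sin\theta)^{-5/2}\big).
\]
Apply Green's formula on $\{n\sin\theta\ge R\}$, using $|P_k|\le1$ and $|\partial_\theta P_k|\le k$. It gives $(j^2L^2-k(k+1))\int u_jP_k\ll R^{-1/2}$. The factor in front has modulus $\gg n^2$.

(b) Put $w(k_1,k_2,k_3)=\frac12\int_{-1}^1P_{k_1}P_{k_2}P_{k_3}$. By the classical Adams--Neumann formula, this vanishes unless the $k_i$ satisfy the triangle inequalities and have even sum $2s$, in which case
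\[
w=\frac{A_{s-k_1}A_{s-k_2}A_{s-k_3}}{(2s+1)A_s},\qquad A_j=4^{-j}\binom{2j}{j}\asymp(j+1)^{-1/2}.
\]
This gives nonnegativity, the claims on $\lambda^{(2)}$ and, by Stirling's formula, the value of $\lambda_0^{(3)}$. For $r\ge2$ we have $\lambda_k^{(r)}\le\int P^2=1/n$. For $r\ge4$ we have $\lambda_k^{(r)}\le\int P^4$. For $r=3$, use the decay in (a) for both $P_l$ and $P_k$ if $k\ge l/2$, and use (c) with $R=1$ otherwise. The sum over $k$ equals $\int P^{r+r'}$.

(d) The integral equals
\[
\sum_{k,k'}(2k+1)(2k'+1)(\lambda_k^{(2)}\lambda_{k'}^{(2)})^2\,w(k,k',l).
\]
In every nonzero term, either one of $k,k'$ lies in $[l/2,3l/2]$, or both lie in $[3l/2,2l]$. In the first case, say for $k'$, use $\lambda_{k'}^{(2)}\ll n^{-2}$ and $\sum_{k'}(2k'+1)w(k,k',l)=1$. In the second case, use $w\ll n^{-2}$. Both contributions are $\lesssim n^{-6}$ by (b).
\end{proof}

\begin{lemma}\label{lem:ball}
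For a small constant $c>0$, every cap $\Omega$ of radius $c/n$, and every $\beta>0$,
\[
\E\Big(\int_\Omega\mathbf 1\{|f_l|\le\beta\}\Big)^3\ll n^{-6}\beta^3\log(2+1/\beta).
\]
\end{lemma}

\begin{proof}
Centre the cap at $o$ and let $p(\theta)=P_l(\cos\theta)$. In a suitable orthonormal basis, the projection of $e_x$ to $H^1$ is $p(\theta)(1,z(x))$, where
\[
z(x)=\sqrt{2/(l(l+1))}\,\frac{p'(\theta)}{p(\theta)}(\cos\varphi,\sin\varphi).
\]
Bernstein's inequality gives $p\asymp1$ and $-p''\asymp n^2$ on $\Omega$. So $z$ maps $\Omega$ diffeomorphically onto a bounded disc, with Jacobian $\asymp n^2$.

Projection does not increase distances. Therefore the standard deviation of $f_l(x_2)$ given $f_l(x_1)$ is $\gg|z_1-z_2|$. That of $f_l(x_3)$ given both is $\gg\Delta$, the distance from $z_3$ to the line through $z_1$ and $z_2$. The probability that all three values lie in $[-\beta,\beta]$ is thus
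\[
\ll\beta^2|z_1-z_2|^{-1}\min(1,\beta/\Delta).
\]
Integrate over $z_3$, $z_2$ and $z_1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $A(u)=\arcsin u-u$. By \cite[Lemma 4.1]{MW11} and $\int P=0$,
\[
\var(\D_l)=16\pi\int_0^\pi A(P_l(\cos\theta))\sin\theta\,d\theta .
\]
Take a smooth dyadic partition of unity $\sum_{i\ge0}\chi_i=1$ on $[0,\infty)$. Here $\chi_0$ is supported in $[0,2]$, and $\chi_i(\psi)=\chi(2^{-i}\psi)$ is supported in $[2^{i-1},2^{i+1}]$ for $i\ge1$. Then $\var(\D_l)=16\pi L^{-2}\sum_iE_i(l)$, where
\[
E_i(l)=L^2\int_0^\pi A(P_l(\cos\theta))\chi_i(L\sin\theta)\sin\theta\,d\theta .
\]

First we show that, uniformly in $l$,
\begin{equation}\label{eq:tail}
E_i(l)\ll_B2^{-iB}\qquad\text{for every }B.
\end{equation}
Stieltjes' expansion \cite[\S8.21]{Sz} writes $P_l(\cos\theta)$ as a sum of $p$ terms
\[
O(l^{-\nu-1/2})\,(\sin\theta)^{-\nu-1/2}\cos\big((L+\nu)\theta-(2\nu+1)\pi/4\big),\qquad 0\le\nu<p,
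\]
whose coefficients do not depend on $\theta$, with remainder $O_p((l\sin\theta)^{-p-1/2})$ on $(0,\pi)$. Insert this in a long Taylor polynomial of $A$. Since $A$ is odd, on the support of the cutoff $A(P_l)$ is a finite sum of terms $e^{\mathrm ijL\theta}b(\theta)$ with $j$ odd and $b^{(k)}\ll(L/2^i)^k$, up to an arbitrarily high power of $2^{-i}$. Each integration by parts gains $2^{-i}$, which proves \eqref{eq:tail}.

Next put $y=L^{-2}$ and $\psi=L\sin\theta$. For $2^{i+2}\le L$,
\[
E_i(l)=2\int_0^\infty A(P_l(\cos\theta))\chi_i(\psi)\frac{\psi\,d\psi}{\sqrt{1-y\psi^2}} .
\]
The Mehler--Dirichlet formula reads
\[
P_l(\cos\theta)=\frac2\pi\int_0^1\frac{\cos(L\theta s)}{\sqrt{1-s^2}}
\Big(\operatorname{sinc}\tfrac{(1+s)\theta}2\operatorname{sinc}\tfrac{(1-s)\theta}2\Big)^{-1/2}ds ,
\]
where $\operatorname{sinc}u=(\sin u)/u$. For fixed $\psi$, both $\theta^2=\arcsin^2(\sqrt y\,\psi)$ and $L\theta=\psi+O(|y|\psi^3)$ are holomorphic in $y$. So for $\psi\le2^{i+1}$, the right side extends holomorphically to $|y|\le c\,8^{-i}$, where it equals $J_0(\psi)+O(|y|(\psi^2+\psi^3))$. Since $1-|J_0(\psi)|\gg\min(1,\psi^2)$, its values lie in the unit disc if $c$ is small. Hence $E_i(l)=\mathcal E_i(L^{-2})$ whenever $L^{-2}\le c\,8^{-i}$, where
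\[
\mathcal E_i(y)=\sum_j\epsilon_{ij}y^j
\]
is holomorphic and $O(4^i)$ on that disc.

Fix $N$, let $i$ be large, and take $l=2r4^i$ for $r=1,\dots,N$. The corresponding numbers $16^iy$ are bounded and uniformly separated. At these points, \eqref{eq:tail} and Cauchy's estimate show that the Taylor polynomial of $\mathcal E_i$ of degree $N-1$ is $O_N(2^{-i(N-2)})$. Lagrange interpolation gives $\epsilon_{ij}\ll_N2^{4ij-i(N-2)}$ for $j<N$. As $N$ is arbitrary, $\epsilon_{ij}\ll_{j,B}2^{-iB}$ for all $j$ and $B$.

Finally, use Taylor's formula for $2^i\le L^{1/4}$ and \eqref{eq:tail} for the other $i$. This gives
\[
\sum_iE_i(l)=\sum_{j<N}\Big(\sum_i\epsilon_{ij}\Big)L^{-2j}+O_N(L^{1/2-5N/4}).
\]
Since $N$ is arbitrary, the expansion follows with $C_j=16\pi\sum_i\epsilon_{ij}$. Comparison with \eqref{eq:MW} shows that $C_0=C$.
\end{proof}

\end{document}
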